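\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PS}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Homogeneous Samples and Global Convergence to Coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Arigapudi, Heller and Schreiber showed that when agents in a two-player two-action coordination game best respond to random samples, miscoordination can be stable only if sample sizes differ. We extend this result to all supermodular coordination games, with any number of players and actions. With a common sample size, every mixed stationary state is unstable and almost every trajectory converges to a pure equilibrium. Conversely, every such game with two players admits stable miscoordination when sample sizes differ. Instability also holds in symmetric pure coordination games, but it fails in a five-action coordination game outside both classes. In symmetric two-action games we find the exact sample size that separates small samples from large ones.
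\end{abstract}

\section{Introduction}

A population that plays a coordination game may settle on a convention, or it may remain divided and miscoordinate. \citet[henceforth AHS]{AHS} show that the outcome depends on how information is distributed. If all agents observe the same number of opponents, a divided population is unstable (their Theorems 1 and $1'$). If some agents observe a few opponents and others observe many, it can be stable (their Theorems 2 and $2'$).

These theorems concern two players and two actions. The instability proof counts the fixed points of a function of one variable, and so it does not reach games with several effort levels, several standards, or larger teams. In this paper we treat such games.

\paragraph{Highlights of the Model}
We keep the dynamics of AHS. Agents in large populations are replaced at a constant rate. Each newcomer samples the behavior of her opponents and adopts a best response to her sample. A population is \emph{homogeneous} if all its members use the same sample size.

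\paragraph{Main Results}
We begin with the baseline game of AHS, in which the two conventions pay $u\ge1$ and $1$. Theorem \ref{thm:line} shows that stable miscoordination requires sample sizes on both sides of $2(u+1)$. It also shows that the unspecified large samples in AHS's Theorem 2 can be any samples above this threshold.

Our main result, Theorem \ref{thm:main}, covers supermodular games with any number of players and actions. In homogeneous populations that sample more than once, every mixed stationary state is unstable. If the game is a coordination game, or has two players, then almost every trajectory converges to a pure equilibrium. The samples need not be large, and the payoffs need not be generic.

The intuition comes from a variance decomposition. In a stationary state, the action of a newcomer varies as much as the action of an incumbent. In a homogeneous population, all of this variance comes from the actions that she observes. A rule that combines several observations can generate so much variance only by responding more than one for one to a suitable shift in the population. Such a shift therefore grows. In a heterogeneous population, part of the variance comes from the sample size, and the response can be weaker.

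Theorem \ref{thm:hetero} gives the converse for two players: every supermodular coordination game has a stable mixed state when one population contains two suitable sample sizes.

\paragraph{Extensions and Limits}
Pure coordination games with three or more actions are not supermodular. Theorem \ref{thm:hetero} covers them as well, and Theorem \ref{thm:pure} shows, by a different argument, that homogeneity rules out stable miscoordination in the symmetric case. Some restriction on the payoffs is needed: Example \ref{ex} is a coordination game in which a homogeneous population stably miscoordinates in $80\%$ of the matches.

\paragraph{Structure}
Section \ref{sec:sym} treats the baseline game and Section \ref{sec:gen} treats general games. Section \ref{sec:disc} discusses the assumptions, Section \ref{sec:lit} reviews earlier work, and Section \ref{sec:conc} concludes. Complete proofs are in the appendix.

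\section{Symmetric Two-Action Games}\label{sec:sym}

\subsection{Baseline Model}
Two players get $u\ge1$ if both play $a$, get $1$ if both play $b$, and get $0$ otherwise. Let $p$ be the share of a single population that plays $a$. The sample sizes of new agents have a distribution $\theta$ on the positive integers. As in AHS, all such distributions have finite support, and ties are broken in favor of $a$. The dynamics are
\[
\dot p=w(p)-p,\qquad w=\sum_k\theta(k)F_k,\qquad F_k(p)=\Pr\big(\mathrm{Bin}(k,p)\ge m_k\big),\qquad m_k=\Big\lceil\frac{k}{u+1}\Big\rceil .
\]

Throughout the paper, a nonempty compact set of states is \emph{Lyapunov stable} if trajectories that start sufficiently close to it remain in any given neighborhood of it. It is \emph{asymptotically stable} if, in addition, all nearby trajectories converge to it. A stationary state is \emph{unstable} if it is not Lyapunov stable.

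\subsection{Small Samples, Large Samples, and Stable Miscoordination}

\begin{defn}
A sample size $k$ is \emph{small} if $2\le k\le2(u+1)$, and \emph{large} if $k>2(u+1)$.
\end{defn}

\begin{thm}\label{thm:line}\leavevmode
\begin{enumerate}
\item If some $p\in(0,1)$ is asymptotically stable, then $\supp(\theta)$ contains both a small and a large sample size.
\item Let $1<\max\supp(\theta)\le u+1$, let $\mu$ be the mean of $\theta$, and let $\theta'$ be any distribution on large sample sizes. There is $\bar\alpha\in(1/\mu,1)$ such that $\alpha\theta+(1-\alpha)\theta'$ admits an asymptotically stable interior state for every $\alpha\in(1/\mu,\bar\alpha)$.
\item For every sufficiently large $u$, some distribution whose smallest sample size is $\lfloor2(u+1)\rfloor$ admits an asymptotically stable interior state.
\end{enumerate}
\end{thm}

\begin{proof}[Sketch of proof]
For all small $k$, the functions $F_k(p)-p$ become increasing after division by one common positive function. For all large $k$, the elasticity of $F_k$ exceeds one below the mixed Nash equilibrium, and the mirror statement holds above it. Both properties survive mixing and exclude stability. In Part 2, an agent with a large sample needs at least three observations of $a$, so she does not affect the first two terms of $w$ at zero. See Appendix \ref{app:line}.
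\end{proof}

\subsection{Comparison with AHS}
AHS's Theorem 1 excludes stable miscoordination when there is a single sample size. Part 1 excludes it for every distribution on one side of $2(u+1)$. Part 2 replaces the substantial increase of the sample sizes in AHS's Theorem 2 by an explicit bound, which by Part 1 is optimal for every $u$. Part 3 shows that the bound on the small sample size is attained too.

\section{General Coordination Games}\label{sec:gen}

\subsection{Model}
There are $N\ge2$ players. Player $i$ has actions $A_i=\{0,1,\dots,M_i\}$, with $M_i\ge1$, and payoff function $u_i$. Action profiles are ordered coordinatewise.

\begin{defn}
The game is \emph{supermodular} if $u_i(a_i',a_{-i})-u_i(a_i,a_{-i})$ is nondecreasing in $a_{-i}$ whenever $a_i'>a_i$. It is a \emph{coordination game} if the players have the same actions, the pure Nash equilibria are exactly the profiles $(a,\dots,a)$, and these equilibria are strict. A \emph{pure coordination game} is a two-player coordination game with positive payoffs on the diagonal and zero payoffs off it.
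\end{defn}

All two-player two-action coordination games are supermodular. So are the minimum-effort games of \citet{VBB}, with any number of players and effort levels.

\subsection{Evolutionary Dynamics}
There is one population for each player. A state $\mathbf p=(p_1,\dots,p_N)$ specifies a distribution $p_i$ on each $A_i$. It is \emph{pure} if every $p_i$ is degenerate, and \emph{mixed} otherwise.

A new agent in population $i$ has sample size $k$ with probability $\theta_i(k)$. She observes $k$ profiles of opponents' actions, with all actions drawn independently from the current state. She plays the largest action that maximizes her total payoff against these profiles. If $w_i(\mathbf p)$ is the distribution of her action, then
\begin{equation}\label{eq:dyn}
\dot p_i=w_i(\mathbf p)-p_i .
\end{equation}
In symmetric games we also consider the \emph{one-population} dynamics, in which all actions are drawn from a single population.

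We call the environment \emph{homogeneous} if each population $i$ has a single sample size $k_i\ge2$. When there are several populations, we allow one of them to have $k_i=1$. (If both populations in a two-player coordination game sample once, then every state with $p_1=p_2$ is stationary.)

Let $\PS$ be the set of pure stationary states. Its elements are Nash equilibria, and it is nonempty in supermodular games by Tarski's theorem. It is totally ordered in every coordination game and under one-population dynamics. It is also totally ordered in every two-player supermodular game, because there the second action is a nondecreasing function of the first.

\subsection{Homogeneity and Global Convergence to Coordination}

\begin{thm}\label{thm:main}
Consider a supermodular game and a homogeneous environment, with one or several populations.
\begin{enumerate}
\item Every mixed stationary state is unstable, and the linearized dynamics at it have an eigenvalue with positive real part.
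\item If the initial state is drawn from a distribution with a density, then
\[
\lim_{T\to\infty}\E\Big[\frac1T\int_0^T\dist(\mathbf p(t),\PS)\,dt\Big]=0 .
\]
\item Suppose that the game is a coordination game, or has two players, or more generally that $\PS$ is totally ordered. Then, for an open set of initial states of full Lebesgue measure, $\mathbf p(t)$ converges to an asymptotically stable pure Nash equilibrium.
\end{enumerate}
\end{thm}

\begin{proof}[Sketch of proof]
Describe a state by the shares $x_c$ of agents who play at least a given action. In these coordinates the Jacobian $J$ of the newcomers' behavior is nonnegative. A strict form of the Efron--Stein inequality shows that, at a mixed stationary state, $J$ expands a vector close to $(x_c(1-x_c))_c$. This gives Part 1.

Next, follow an increasing segment of initial states. It remains an increasing curve, and hence its length remains bounded. We show that this is incompatible with spending a positive fraction of time away from $\PS$, which gives Part 2.

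Finally, consider the highest equilibrium that a typical trajectory approaches again and again. If lower actions could invade it, their share would stay bounded away from zero, and the trajectory could not approach it. So this equilibrium is stable from below, and the trajectory cannot fall away from it. The mirror argument completes Part 3. See Appendices \ref{app:var}--\ref{app:conv}.
\end{proof}

With two players and two actions, Part 1 says that $w_1\circ w_2$ has slope greater than one at every interior fixed point. There is then at most one such point, which is AHS's Theorem $1'$.

\subsection{Heterogeneity and Stable Miscoordination}

\begin{thm}\label{thm:hetero}
Consider any two-player coordination game that is supermodular or is a pure coordination game. There is $\bar\alpha\in(\frac12,1)$ such that, for every $\alpha\in(\frac12,\bar\alpha)$ and all sufficiently large $K$, the environment
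\[
\theta_1(2)=\alpha,\qquad\theta_1(K)=1-\alpha,\qquad\theta_2(1)=1
\]
admits an asymptotically stable state in which both populations are mixed. If the game is symmetric, the one-population dynamics with distribution $\theta_1$ also admit an asymptotically stable mixed state.
\end{thm}

\begin{proof}[Sketch of proof]
As in AHS, the agents with large samples sustain a majority action, while a minority action spreads among the agents with small samples. The new difficulty is that a third action may invade. Monotonicity lets us choose the two actions so that this does not happen. See Appendix \ref{app:hetero}.
\end{proof}

In a supermodular game, Theorem \ref{thm:main} applies to this environment at both $\alpha=0$ and $\alpha=1$. Stability is therefore due to the mixture of sample sizes.

\subsection{Homogeneity in Pure Coordination Games}

\begin{thm}\label{thm:pure}
Consider the one-population dynamics of a symmetric pure coordination game with any number of actions and a common sample size $k\ge2$. Every mixed stationary state is unstable, and every asymptotically stable set contains a pure state.
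\end{thm}

In particular, there is no asymptotically stable cycle.

\begin{proof}[Sketch of proof]
Restrict attention to $M$ actions. A counting argument gives integers $t_a$ with sum $k+M-1$ such that an agent plays $a$ only if she has seen it at least $t_a$ times. This implies that the dynamics strictly expand the volume with density $\prod_ap_a^{-t_a}$. See Appendix \ref{app:pure}.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Stable Miscoordination without Heterogeneity}
Theorems \ref{thm:main} and \ref{thm:pure} do not extend to all coordination games.

\begin{example}\label{ex}
Take the symmetric two-player game with actions $0,\dots,4$ in which playing $a$ against $a'$ pays $5,4,3,0,0$ when $a-a'\equiv0,1,2,3,4\pmod 5$, respectively. This is a coordination game. Let there be one population with sample size $3$. Up to order and rotation, the samples and their unique best responses are
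\[
\begin{array}{c|ccccccc}
\text{sample}&000&001&002&003&004&012&013\\\hline
\text{response}&0&1&2&0&0&2&1
\end{array}
\]
The uniform state is stationary by symmetry. If the first observation is $a$, then the $25$ possible pairs of remaining observations lead to $a,a+1,a+2,a+3$ in $11,7,5,2$ cases, respectively. The derivative of $w$ on the simplex is three times the corresponding circulant stochastic matrix. Its eigenvalues are
\[
\tfrac3{25}\big(11+7\zeta+5\zeta^2+2\zeta^3\big),\qquad\zeta^5=1,\ \zeta\ne1 .
\]
Since $\operatorname{Re}\zeta^3=\operatorname{Re}\zeta^2$ and $\operatorname{Re}\zeta+\operatorname{Re}\zeta^2=-\frac12$, each has real part $\frac9{10}<1$. Thus the uniform state is asymptotically stable.
\end{example}

\subsection{Other Rules and Open Cases}
The proof of Theorem \ref{thm:main} uses only that an agent's choice is a deterministic nondecreasing function of her observations, and that it ignores the order of the sampled profiles. It therefore covers other monotone tie-breaking rules, and agents who best respond to the product of their opponents' empirical distributions.

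Three questions remain open. For supermodular games with at least three players and unordered pure equilibria, we prove instability and coordination on average, but not convergence. For pure coordination games, we do not prove convergence from almost every state, and we do not know whether Theorem \ref{thm:pure} holds for asymmetric payoffs.

\section{Related Literature}\label{sec:lit}

\paragraph{Sampling Dynamics}
The model goes back to \citet{S01} and \citet{OR}. \citet{OST} give conditions for almost global convergence to one iterated $p$-dominant equilibrium, with a converse for supermodular games. Theorem \ref{thm:main} needs no dominance condition and allows many stable equilibria.

The closest work is AHS. Their instability theorems rest on the fixed-point result of \citet{Green} and on its extension to compositions of two binomial tails, developed further in \citet{AHS25}. Their online appendix considers pure coordination games and minimum-effort games. It studies the stability of the pure states, and constructs stable mixed states when there are two effort levels or when all but two actions have low payoffs. It does not address mixed states of homogeneous populations in those games.

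\paragraph{Instability of Mixed States}
\citet{EE} show that properly mixed Nash equilibria of games with strict complementarities are unstable under a broad class of learning rules. The stationary states of \eqref{eq:dyn} are usually not Nash equilibria, and Theorem \ref{thm:hetero} shows that complementarities alone do not make them unstable.

The coordinates that we use appear in \citet{HS02}, who apply the convergence theory of \citet{Hirsch} to perturbed best responses; see also \citet{BF}. That theory relies on irreducibility, and its limit set dichotomy can fail without it \citep{SW}. Sampling dynamics are in general reducible at pure states, so we argue directly. The proof of Theorem \ref{thm:pure} follows the idea of the volume arguments for replicator dynamics in \citet{HSig}.

\paragraph{Variance Inequalities}
For binary inputs, the weak inequality in Lemma \ref{lem:var} is the classical reliability inequality of \citet{MS} and \citet{EP}. We derive it from the decomposition used by \citet{ES}. The remainder term is obtained by squaring the linear part of a Boolean function, an idea found in \citet{FKN}. Pivotal inputs are also used to classify the fixed points of tree recursions by \citet{JPS}.

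\section{Conclusion}\label{sec:conc}
In coordination games with strategic complementarities, a common sample size leads to a convention from almost every initial state, whatever the number of players and actions. With two players, unequal sample sizes can sustain miscoordination in every such game. The contrast found by AHS is thus a general feature of these games, although it does not hold in all coordination games.

\appendix
\section{Appendix: Formal Proofs}

\subsection{Proof of Theorem \ref{thm:line} (Small and Large Samples)}\label{app:line}
Write $q=1-p$.

\paragraph{Part 1.}
If $\theta(1)=1$, all states are stationary and none is asymptotically stable. Otherwise, removing the agents with sample size $1$ only rescales time, since $F_1(p)=p$. So assume that $\theta(1)=0$.

\emph{Suppose that all sample sizes are small.} Put $k_0=\lfloor u+1\rfloor\ge2$ and $h_k=(F_k(p)-p)/(pq^{k_0})$. If $k\le k_0$, then $F_k=1-q^k$ and
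\[
h_k=\sum_{j=1-k_0}^{k-1-k_0}q^j ,
\]
where all exponents are negative. Otherwise $k_0+1\le k\le2k_0+1$ and $F_k=1-q^k-kpq^{k-1}$, so
\[
h_k=\sum_{j=1-k_0}^{k-2-k_0}q^j-(k-1)q^{k-1-k_0}.
\]
This sum contains a negative power, and each positive power $q^j$ in it can be paired with $q^{-j}$. The function $q^j+q^{-j}$ is strictly decreasing on $(0,1)$, and the term $-(k-1)q^{k-1-k_0}$ is nonincreasing. In both cases, then, $h_k$ is strictly increasing in $p$. Hence $w(p)-p=pq^{k_0}\sum_k\theta(k)h_k$ passes from negative to positive at any interior zero, and that zero is unstable.

\emph{Suppose that all sample sizes are large.} Let $\pi_j=\Pr(\mathrm{Bin}(k,p)=j)$ and $F(p)=\sum_{j\ge m}\pi_j$. We claim that
\begin{equation}\label{eq:elast}
pF'(p)>F(p)\qquad\text{if }3\le m\le k,\quad 0<p<1,\quad kp\le m .
\end{equation}
Indeed, $pF'(p)=m\pi_m$. For $m\le j<k$ we have $\pi_{j+1}/\pi_j=\frac{(k-j)p}{(j+1)q}\le\frac m{j+1}$. Therefore
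\[
\frac{F(p)}{\pi_m}\le1+\frac m{m+1}\sum_{r\ge0}\Big(\frac m{m+2}\Big)^r=1+\frac{m(m+2)}{2(m+1)}<1+\frac{m+1}2\le m .
\]
Let $p$ be an interior stationary state. If $p\le1/(u+1)$, then \eqref{eq:elast} applies to every $F_k$ and gives $pw'(p)>w(p)=p$. If $p>1/(u+1)$, write $1-F_k(p)=\Pr(\mathrm{Bin}(k,q)\ge m')$, where
\[
m'=k-m_k+1>\frac{ku}{u+1}>\max\{kq,2\}.
\]
Now \eqref{eq:elast} gives $qw'(p)>1-w(p)=q$. In both cases $w'(p)>1$, so $p$ is unstable.

\paragraph{Part 2.}
Large sample sizes have $F_k(p)=O(p^3)$. With $B=\sum_k\theta(k)\binom k2>0$, the mixture thus satisfies
\[
w(p)/p-1=\alpha\mu-1-\alpha Bp+O(p^2).
\]
For $\alpha=1/\mu$, this polynomial is negative at some $p_0\in(0,1)$. For slightly larger $\alpha$, it is positive at $0$ and still negative at $p_0$. It therefore passes from positive to negative at some root in $(0,p_0)$, which is asymptotically stable.

\paragraph{Part 3.}
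Let $k=\lfloor2(u+1)\rfloor$, so that $m_k=2$. At $p=1/(u+1)$, as $u\to\infty$, the Poisson limit gives $F_k(p)\to1-3e^{-2}$ and $pF_k'(p)\to4e^{-2}<1-3e^{-2}$. For large $u$, the ratio $F_k(p)/p$ thus exceeds one and is strictly decreasing near $1/(u+1)$. Choose $p'<p''<1/(u+1)$ and $\alpha\in(0,1)$ with $\alpha F_k(p')>p'$ and $\alpha F_k(p'')<p''$. As $K\to\infty$, $F_K$ tends to zero at both points. So $w=\alpha F_k+(1-\alpha)F_K$ satisfies the same two inequalities for large $K$, and we conclude as in Part 2. \qed

\subsection{A Variance Inequality for Monotone Rules}\label{app:var}
The assumptions of Theorem \ref{thm:main} are in force through Appendix \ref{app:conv}.

For $c=(i,m)$ with $1\le m\le M_i$, let $x_c$ be the share of population $i$ that plays an action $\ge m$. In these coordinates the state space is a polytope $X\subseteq[0,1]^n$ with nonempty interior. It is closed under coordinatewise minima $\wedge$ and maxima $\vee$, and the pure states are its $0$--$1$ vectors. The dynamics become $\dot x=W(x)-x$, where $W$ is polynomial. Put $J=DW$.

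Let $Y=(Y_l)_l$ list the $k_i(N-1)$ independent actions that an agent in population $i$ observes, and let $L=\max_ik_i(N-1)\ge2$. Her total payoff has increasing differences in her action and $Y$, so her largest best response is nondecreasing in $Y$. Let $g_c(Y)$ be the indicator that this response is at least $m$. Then $W_c=\E g_c$. Since $g_c$ ignores the order of the sampled profiles, the positions $l$ fall into groups of $k_i$ \emph{equivalent} positions, one from each profile.

Write $Y^{l\to h}$ for $Y$ with its $l$th entry replaced by $h$. Since $\E g_c$ is linear in the law of each $Y_l$,
\begin{equation}\label{eq:J}
J_{c,(j,h)}=\sum_{l\text{ drawn from }j}\E\big[g_c(Y^{l\to h})-g_c(Y^{l\to h-1})\big].
\end{equation}
Thus $J\ge0$, its row sums are at most $L$, and the set of its positive entries depends only on the supports of the $p_i$.

We repeatedly use the standard \emph{comparison principle}: if a continuous matrix function $A(t)$ has nonnegative off-diagonal entries, $\dot z\ge A(t)z$, and $z(t_0)\ge0$, then $z(t)\ge0$ for $t\ge t_0$. It shows that the derivative of the flow is nonnegative. As $X$ is convex, the flow preserves the order of states. Also, each action share satisfies $\dot p\ge-p$, so interior states remain interior.

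Let $d(z)=z(1-z)$ and $\kappa=L^{-4}$.

\begin{lem}\label{lem:var}
For every $x\in X$ and $c=(i,m)$, we have $\sum_{c'}J_{cc'}d(x_{c'})\ge d(W_c)$. If $k_i\ge2$, then
\[
\sum_{c'}J_{cc'}d(x_{c'})\ge d(W_c)+\kappa\,d(W_c)^2 .
\]
\end{lem}

\begin{proof}
Write $g=g_c$. Given all observations other than $Y_l$, the function $g$ is either constant or the indicator of $Y_l\ge h$ for some $h$. By \eqref{eq:J}, the left-hand side therefore equals $\sum_l\E\Var(g\mid Y_{-l})$.

Take the orthogonal decomposition $g=\sum_Sg_S$, where $g_S$ depends only on $(Y_l)_{l\in S}$ and has mean zero in each of these variables \citep{ES}. Write $g=G+R$, where $G=\E g+\sum_lh_l$ and $h_l=g_{\{l\}}$. With $\|\cdot\|$ denoting the $L^2$ norm,
\[
\sum_l\E\Var(g\mid Y_{-l})=\sum_S|S|\,\|g_S\|^2\ge\Var g+\|R\|^2 .
\]
Since $\Var g=d(W_c)$, the first claim follows.

Let $k_i\ge2$ and $\eta=\max_l\|h_l\|^2$. Equivalent positions have equal norms, so the maximum is attained at two positions $l\ne l'$. The identity $g^2=g$ gives $G^2-G=R(1-g-G)$, and $|1-g-G|\le L+1$. Multiply by $h_lh_{l'}$ and take expectations. Independence and the Cauchy--Schwarz inequality yield
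\[
2\eta^2=\E\big[(G^2-G)h_lh_{l'}\big]\le(L+1)\|R\|\,\eta .
\]
As $\|R\|\le\frac12$, we obtain
\[
\Var g\le L\eta+\|R\|^2\le\tfrac12\big(L(L+1)+1\big)\|R\|\le L^2\|R\|.
\]
Hence $\|R\|^2\ge\kappa(\Var g)^2$.
\end{proof}

For $c=(i,m)$, define $\psi_c=d+\frac\kappa2d^2$ if $k_i\ge2$, and $\psi_c=d$ if $k_i=1$. Then $d\le\psi_c\le2d$ and $\psi_c''\ge-4$ on $[0,1]$. Write $\psi(x)=(\psi_c(x_c))_c$ and $\delta=\kappa/(2L)$.

\begin{lem}\label{lem:psi}
For every $x\in X$ and every $c$, we have $\big(J(x)\psi(x)\big)_c\ge\psi_c(W_c)+\delta\,d(W_c)^2$.
\end{lem}

\begin{proof}
If $k_i\ge2$, use $\psi_{c'}\ge d$ and Lemma \ref{lem:var}. If $k_i=1$, every population that $i$ observes has sample size at least $2$. By the Cauchy--Schwarz inequality and the bound on the row sums,
\[
(J\psi)_c=\sum_{c'}J_{cc'}\Big(d(x_{c'})+\frac\kappa2d(x_{c'})^2\Big)\ge\sum_{c'}J_{cc'}d(x_{c'})+\frac\kappa{2L}\Big(\sum_{c'}J_{cc'}d(x_{c'})\Big)^2 .
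\]
Now apply the first claim of Lemma \ref{lem:var}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, Part 1 (Unstable Miscoordination)}
Let $x$ be a mixed stationary state. Then $\psi=\psi(x)$ is nonnegative and nonzero, and Lemma \ref{lem:psi} gives $J\psi\ge(1+\eta)\psi$ for some $\eta>0$. Hence $e^{t(J-\Id)}\psi\ge e^{\eta t}\psi$ for $t\ge0$.

Consider the face of $X$ that has $x$ in its relative interior. Every sample that is possible in this face has positive probability at $x$. Since $W(x)=x$, the face is mapped into itself by $W$, and so it is invariant.

The vector $\psi$ is tangent to this face. Indeed, the face is defined by equalities of the forms $x_{i,m}=x_{i,m+1}$, $x_c=0$ and $x_c=1$, while $\psi_c$ depends only on the population and vanishes at $0$ and $1$. The linearization within the face therefore has an eigenvalue with positive real part, and $x$ is unstable. \qed

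\subsection{Proof of Theorem \ref{thm:main}, Part 2 (Coordination on Average)}
Let $\mathbf 1=(1,\dots,1)$. Fix a nondegenerate compact segment $\{x^*+s\mathbf 1:s\in I\}$ in the interior of $X$. Let $x^s(t)$ be the trajectory from $x^*+s\mathbf 1$, and put $v^s(t)=\partial x^s(t)/\partial s$. The pair $(x^s,v^s)$ solves
\begin{equation}\label{eq:tan}
\dot x=W(x)-x,\qquad\dot v=(J(x)-\Id)v ,
\end{equation}
with $v^s(0)=\mathbf 1$. By comparison $v^s(t)\ge0$. Since the coordinates of $x^s(t)$ lie in $[0,1]$,
\begin{equation}\label{eq:length}
\int_Iv_c^s(t)\,ds\le1\qquad\text{for all }c\text{ and }t .
\end{equation}
Fix $\varepsilon\in(0,\frac14)$ with $32\varepsilon^2<\delta$.

\begin{lem}\label{lem:barrier}
For all $s\in I$ and $t\ge0$, we have $v^s(t)\ge\varepsilon\psi(x^s(t))$.
\end{lem}

\begin{proof}
We omit $s$. The vectors $v\pm\dot x$ solve the linear equation in \eqref{eq:tan} and are nonnegative at time $0$. Hence $|\dot x_c|\le v_c$ at all times.

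The claimed inequality is strict at time $0$. Suppose that there is a first time at which $v_c=\varepsilon\psi_c(x_c)$ for some $c$. At this time $|W_c-x_c|\le2\varepsilon d(x_c)$, and so $d(W_c)\ge d(x_c)/2>0$. Lemma \ref{lem:psi} and $\psi_c''\ge-4$ give
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\big(v_c-\varepsilon\psi_c(x_c)\big)
&\ge\varepsilon\big[\psi_c(W_c)+\delta\,d(W_c)^2-\psi_c(x_c)-\psi_c'(x_c)(W_c-x_c)\big]\\
&\ge\varepsilon\big[\delta\,d(W_c)^2-2(W_c-x_c)^2\big]\\
&\ge\varepsilon\big(\delta/4-8\varepsilon^2\big)d(x_c)^2>0 .
\end{align*}
A positive function cannot have a positive derivative at its first zero.
\end{proof}

A point is \emph{recurrent} if its trajectory returns arbitrarily close to it at arbitrarily late times. All later points of that trajectory are then recurrent too.

\begin{lem}\label{lem:rec}
Let $(x(0),v(0))$ be a recurrent point of \eqref{eq:tan} such that $v(t)\ge\varepsilon\psi(x(t))$ for all $t\ge0$. Then $x(0)\in\PS$.
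\end{lem}

\begin{proof}
Each action share is analytic in $t$ and satisfies $\dot p\ge-p$. It is therefore either identically zero or positive for all $t>0$. By uniqueness of solutions it suffices to show that $x(1)\in\PS$. After shifting time, we may thus assume that the supports are constant. Then the set $S=\{c:0<x_c<1\}$, the coordinates outside $S$, and the set of positive entries of $J$ are all constant. If $S$ is empty, we are done.

Otherwise, let $B$ be a minimal nonempty subset of $S$ such that $J_{cc'}=0$ for $c\in B$ and $c'\in S\setminus B$. By minimality, the directed graph of the principal submatrix $J_B$ is strongly connected. Since $\dot x_{c'}=0$ and $v_{c'}\ge0$ for $c'\notin S$,
\[
\ddot x_B=(J_B-\Id)\dot x_B,\qquad\dot v_B\ge(J_B-\Id)v_B .
\]
All coordinates of $v_B$ are positive, because $v\ge\varepsilon\psi(x)$.

Suppose that $r=\max_{c\in B}\dot x_c(t_0)/v_c(t_0)>0$ for some $t_0$. Then $z=rv_B-\dot x_B$ satisfies $\dot z\ge(J_B-\Id)z$, and it is nonnegative from $t_0$ on. There are two cases.
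\begin{itemize}
\item If $z(t_1)\ne0$ for some $t_1\ge t_0$, strong connectivity makes every coordinate of $z(t_1+1)$ positive. Then $\dot x_B\le r'v_B$ at time $t_1+1$ for some $r'\in(0,r)$. By comparison this inequality persists, which contradicts recurrence of the point at time $t_0$.
\item If $z(t)=0$ for all $t\ge t_0$, then $x_B$ is strictly increasing from $t_0$ on. This also contradicts recurrence.
\end{itemize}
Hence $\dot x_B\le0$ at all times, and recurrence forces $x_B$ to be constant.

It follows that $W_B=x_B$ and that $\psi_B$ is a constant positive vector. Since $\psi$ vanishes outside $S$, Lemma \ref{lem:psi} gives $J_B\psi_B\ge(1+\eta)\psi_B$ for some $\eta>0$ independent of $t$. By comparison $v_B(t)\ge\varepsilon e^{\eta t}\psi_B$, which again contradicts recurrence.
\end{proof}

\begin{lem}\label{lem:avg}
$\displaystyle\lim_{T\to\infty}\ \sup_{\tau\ge0}\ \frac1T\int_\tau^{\tau+T}\!\!\int_I\dist(x^s(t),\PS)\,ds\,dt=0$.
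\end{lem}

\begin{proof}
Take any $T_j\to\infty$ and $\tau_j\ge0$. Let $\nu_j$ be the law of $(x^s(t),v^s(t))$ when $(s,t)$ is uniform on $I\times[\tau_j,\tau_j+T_j]$. By \eqref{eq:length} these laws are tight. Let $\nu$ be the weak limit of a subsequence.

Applying the time-$t$ map of \eqref{eq:tan} changes the $\nu_j$-integral of a bounded continuous function by $O(t/T_j)$. So $\nu$ is invariant, and its support is forward invariant. By Lemma \ref{lem:barrier}, the support lies in the closed set $\{v\ge\varepsilon\psi(x)\}$. By the Poincar\'e recurrence theorem, $\nu$-almost every point is recurrent. Lemma \ref{lem:rec} now gives $\int\dist(x,\PS)\,d\nu=0$. This holds for every subsequential limit, so $\int\dist(x,\PS)\,d\nu_j\to0$.
\end{proof}

Each line parallel to $\mathbf 1$ that meets the interior of $X$ does so in an increasing union of such segments. By Lemma \ref{lem:avg}, Fubini's theorem and bounded convergence, the time average in Part 2 tends to zero in Lebesgue measure. It is bounded, so its expectation under any density tends to zero. \qed

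\subsection{Proof of Theorem \ref{thm:main}, Part 3 (Global Convergence)}\label{app:conv}
The basins of the asymptotically stable elements of $\PS$ form an open set. By Fubini's theorem, it suffices to show that this set contains all but finitely many points of each segment as above. Define
\[
H(s)=\Big\{c:\limsup_{t\to\infty}x_c^s(t)=1\Big\},\qquad H_0(s)=\Big\{c:\liminf_{t\to\infty}x_c^s(t)=0\Big\}.
\]
Both sets are monotone in $s$, so they are locally constant outside a finite set. Fix an interior point $s$ of $I$ at which both are locally constant, and denote them by $H$ and $H_0$.

Call a set of times \emph{negligible} if the fraction of $[\tau,\tau+T]$ that it occupies tends to zero as $T\to\infty$, uniformly in $\tau$. Reversing the order of every action set preserves monotonicity and symmetry of the choice rules, and exchanges the roles of $H$ and $H_0$. Each step below thus has a mirror version.

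\paragraph{Step 1: If $c\notin H$ and $\eta>0$, the times with $x_c^s(t)>\eta$ are negligible.}
Choose $s'>s$ with $H(s')=H$. There is $\eta'>0$ such that $x_c^{s'}(t)\le1-\eta'$ for all $t$. Whenever $x_c^s(t)>\eta$, monotonicity gives $x_c^r(t)\in[\eta,1-\eta']$ for all $r\in[s,s']$. The claim follows from Lemma \ref{lem:avg}.

Together with its mirror version, Step 1 shows that every coordinate belongs to $H\cup H_0$. In Steps 2--4 assume that $H$ is nonempty, and let $\xi$ be its indicator vector. This is a pure state, because $x_{i,m}$ is nonincreasing in $m$.

\paragraph{Step 2: $\xi\in\PS$, and $x^s(t_j)\wedge\xi\to\xi$ for some $t_j\to\infty$.}
Choose $s''<s$ with $H(s'')=H$, and fix $c\in H$. The quantity $1-x_c^{s''}$ has lower limit zero and decays no faster than $e^{-t}$. There are therefore time intervals, with lengths and starting points tending to infinity, on which $x_c^{s''}\ge\frac12$.

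By Lemma \ref{lem:avg}, we can choose times $t_j$ in these intervals and $r_j\in[s'',s]$ such that, along a subsequence, $x^{r_j}(t_j)$ converges to some $\xi^c\in\PS$. Its $c$th coordinate is at least $\frac12$, and so equals one. Since $x^s(t_j)\ge x^{r_j}(t_j)$, we have $\liminf_jx^s(t_j)\ge\xi^c$. The definition of $H$ then gives $\xi^c\le\xi$.

As $\PS$ is totally ordered, one of the states $\xi^c$, $c\in H$, is the largest. It equals one in every coordinate of $H$, so it is $\xi$.

\paragraph{Step 3: The principal submatrix $Q=J(\xi)_H$ is nilpotent.}
Otherwise there is a cycle $c_1,\dots,c_q,c_{q+1}=c_1$ in $H$ with $Q_{c_jc_{j+1}}>0$ for all $j$. Let $k^{(j)}$ be the sample size in the population of $c_j$, and let $\rho$ be the geometric mean of these sizes. With several populations, none observes itself, so the cycle visits at least two of them. Thus $\rho>1$ in all cases.

Put $y_j=1-x^s_{c_j}$. Choose $\eta\in(0,\frac12)$ with $\gamma=\rho(1-2\eta)^L-1>0$. Call a time \emph{good} if $x_c^s\le\eta$ for every $c\notin H$. By Step 1 the other times are negligible.

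Let $\bar Y$ be the sample that the population of $c_j$ sees at $\xi$, and let $h$ be the action in the index $c_{j+1}$. By \eqref{eq:J}, there are $k^{(j)}$ equivalent positions $l$, drawn from the population of $c_{j+1}$, with $g_{c_j}(\bar Y^{l\to h-1})=0$. By monotonicity, $g_{c_j}(Y)=0$ whenever $Y\le\bar Y$ and exactly one of these positions shows an action below $h$. At a good time with $y_{j+1}\le\eta$, this event has probability at least $k^{(j)}y_{j+1}(1-2\eta)^L$. Therefore
\[
\dot y_j\ge k^{(j)}(1-2\eta)^Ly_{j+1}-y_j .
\]
Choose weights $\ell_j\ge1$ with $\ell_jk^{(j)}=\rho\,\ell_{j+1}$ around the cycle, and put $V=\sum_j\ell_jy_j>0$. Then $\dot V\ge\gamma V$ at good times with $V\le\eta$, and $\dot V\ge-V$ at all times.

Take $T$ such that good times occupy at least a fraction $1/(1+\gamma)$ of every interval of length at least $T$. If $V\le\eta$ throughout such an interval, then its final value is at least its initial value. Let $\eta_0=\min\{\eta,V(0)\}$. If $V(t)<\eta_0$, it follows that the last earlier time with $V=\eta_0$ lies within $T$ of $t$. Hence $V(t)\ge\eta_0e^{-T}$ for all $t$. But $V(t_j)\to0$ by Step 2, a contradiction.

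\paragraph{Step 4: $x_c^s(t)\to1$ for every $c\in H$.}
The face $\{x\le\xi\}$ is invariant. Within it, the linearization at $\xi$ is $Q-\Id$, whose eigenvalues all equal $-1$. So $\xi$ is asymptotically stable within this face. By Step 2, the trajectory from $x^s(t_j)\wedge\xi$ converges to $\xi$ when $j$ is large. That trajectory bounds $x^s(t_j+\cdot)$ from below.

\paragraph{Conclusion.}
By the mirror argument, $x_c^s(t)\to0$ for every $c\in H_0$. So $x^s(t)$ converges to a pure state $\xi\in\PS$, which is asymptotically stable within both $\{x\le\xi\}$ and $\{x\ge\xi\}$. (If $H$ or $H_0$ is empty, the corresponding face is a point.) The trajectory from any $x$ lies between those from $x\wedge\xi$ and $x\vee\xi$. Hence $\xi$ is asymptotically stable in $X$. \qed

\subsection{Proof of Theorem \ref{thm:hetero} (Stable Miscoordination)}\label{app:hetero}
Let $f(a,a')$ be Player 1's response to the sample $(a,a')$. This function is symmetric and satisfies $f(a,a)=a$. It is nondecreasing in a supermodular game. In a pure coordination game it is the maximum, once the actions are reordered by Player 1's diagonal payoffs, with equal payoffs kept in their original order. In both cases $f(a,a')$ lies between $a$ and $a'$.

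\paragraph{Choice of two actions.}
We claim that, after reversing the order if necessary, there are $m<b$ such that
\begin{equation}\label{eq:pair}
f(b,m)=b,\qquad f(a,m)<a\ \text{ for }a>b,\qquad f(a,b)>a\ \text{ for }a<b .
\end{equation}
By considering two adjacent actions, we find $m$ such that the equation $f(a,m)=a$ has a solution other than $m$. Let $\underline b\le m\le\bar b$ be its smallest and largest solutions.

Suppose first that $\bar b>m$ and that no $a<m$ has $f(a,\bar b)=a$. Then $b=\bar b$ satisfies \eqref{eq:pair}, because $f(a,b)\ge f(m,b)=b$ for $m\le a<b$.

In all other cases $\underline b<m$, since $f(a,\bar b)=a<m$ implies $f(a,m)=a$. The reversed claim then holds with $b=\underline b$, provided that no $a'>m$ has $f(a',\underline b)=a'$. Such an $a'$ would satisfy $f(a',m)=a'$, so that $m<a'\le\bar b$. As we are not in the first case, some $a\in[\underline b,m)$ would have $f(a,\bar b)=a$. This gives $a'=f(\underline b,a')\le f(a,\bar b)=a$, a contradiction.

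\paragraph{The limit of large samples.}
Let $\mathbf e_a$ be the point mass at $a$, and let $w^k(p)$ be the distribution of Player 1's response to $k$ draws from $p$. Put $\beta=2-1/\alpha$ and $p^*=(1-\beta)\mathbf e_m+\beta\mathbf e_b$. Choose $\bar\alpha$ so close to $\frac12$ that $\beta<\frac12$ and $m$ is the unique best response to $p^*$. The map $w^\infty=\alpha w^2+(1-\alpha)\mathbf e_m$ fixes $p^*$, because $\alpha(2\beta-\beta^2)=\beta$.

In the coordinates $(p_a)_{a\ne m}$, its derivative at $p^*$ is
\[
\frac{\partial w^\infty_{a'}}{\partial p_a}=2\alpha\big[\Pr(f(a,Y)=a')-\Pr(f(m,Y)=a')\big],\qquad Y\sim p^* .
\]
Column $a$ can be nonzero only in rows $b$, $f(a,m)$ and $f(a,b)$. List $b$ first, then the other actions above $m$ in increasing order, and then the actions below $m$ in decreasing order. The matrix is triangular in this order. Its diagonal entry at $b$ is $2\alpha(1-\beta)$. Its diagonal entry at any other $a$ is
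\[
2\alpha\big[(1-\beta)1_{\{f(a,m)=a\}}+\beta\,1_{\{f(a,b)=a\}}\big],
\]
and by \eqref{eq:pair} at most one of the indicators equals one. The spectral radius is therefore $2\alpha(1-\beta)=\frac{2-2\beta}{2-\beta}<1$.

With two populations, the agents in population 2 copy their observation. The relevant map is $(p_1,p_2)\mapsto(w^\infty(p_2),p_1)$, which fixes $(p^*,p^*)$. The square of its derivative there is block diagonal with blocks $Dw^\infty(p^*)$, so its spectral radius is also below one.

\paragraph{Finite samples.}
In either case, choose a norm in which the derivative at the fixed point has norm below one. Let $U$ be the intersection of the state space with a closed ball around that point, so small that the norm of the derivative stays below one on $U$ and $m$ remains Player 1's unique best response.

By Hoeffding's inequality, a sample of size $K$ leads to an action other than $m$ with exponentially small probability, uniformly on $U$, even if one observation is fixed. A partial derivative of $w^K$ is $K$ times a difference of two such conditional distributions. So $w^K\to\mathbf e_m$ and $Dw^K\to0$ uniformly on $U$.

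For large $K$, the actual response map is thus a contraction of $U$ into itself, with some constant $\lambda<1$. Its fixed point $\hat{\mathbf p}$ tends to the center of the ball as $K\to\infty$, so every population is mixed at $\hat{\mathbf p}$. Variation of constants in \eqref{eq:dyn} and Gronwall's inequality give $\|\mathbf p(t)-\hat{\mathbf p}\|\le e^{-(1-\lambda)t}\|\mathbf p(0)-\hat{\mathbf p}\|$ for $\mathbf p(0)$ near $\hat{\mathbf p}$. \qed

\subsection{Proof of Theorem \ref{thm:pure} (Pure Coordination Games)}\label{app:pure}
Let $u_a>0$ be the payoff from coordinating on $a$. An agent always plays an action that appears in her sample, so every face of the simplex is invariant, as is its relative interior. Fix a face with $M\ge2$ actions, and consider only these actions.

Rank the pairs $(a,j)$, $j\ge1$, lexicographically by $(ju_a,a)$. Define $t_a\ge1$ so that $(a,1),\dots,(a,t_a-1)$ are the pairs with action $a$ among the $k-1$ lowest pairs. Then
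\[
t_a\le k,\qquad\sum_at_a=k+M-1 .
\]
A sample with counts $(Z_a)_a$ determines the $k$ distinct pairs $(a,j)$ with $j\le Z_a$. The agent plays the action of the highest of these, which cannot be among the $k-1$ lowest pairs. Hence she plays $a$ only if $Z_a\ge t_a$.

Regard $w_a(p)$ as the homogeneous polynomial of degree $k$ that sums the multinomial probabilities of the samples leading to $a$. Every monomial has degree at least $t_a$ in $p_a$, and one of them is $p_a^k$. Therefore
\[
p_a\,\partial_aw_a\ge t_aw_a+(k-t_a)p_a^k .
\]
Since $\sum_aw_a=(\sum_ap_a)^k$, each column of $Dw$ sums to $k$ on the simplex. The trace of $Dw$ on the tangent space of the face is thus $\sum_a\partial_aw_a-k$. So the divergence of $w-p$ within the face is $\sum_a(\partial_aw_a-t_a)$. With $\varrho(p)=\prod_ap_a^{-t_a}$, we obtain in the relative interior
\begin{equation}\label{eq:div}
\frac{\operatorname{div}\big(\varrho\,(w-p)\big)}{\varrho}=\sum_a\Big(\partial_aw_a-t_a\frac{w_a}{p_a}\Big)\ge\sum_a(k-t_a)p_a^{k-1}>0 .
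\end{equation}
The last inequality holds because $\sum_a(k-t_a)=(k-1)(M-1)>0$.

At a stationary state in the relative interior of the face, the left-hand side of \eqref{eq:div} is the trace of the linearization. Some eigenvalue therefore has positive real part, and the state is unstable.

Finally, suppose that an asymptotically stable set $\Lambda$ contains no pure state. Take a minimal face that meets $\Lambda$. The intersection is a compact subset of the relative interior of this face, and it is asymptotically stable within the face. A small compact neighborhood $U$ of it in the relative interior is attracted to it uniformly, so the flow maps $U$ into itself at all large times. But the $\varrho$-volume of $U$ is finite and positive, and by \eqref{eq:div} and Liouville's formula it strictly increases under the flow. This is a contradiction. \qed

\begin{thebibliography}{99}\small

\bibitem[Arigapudi et~al.(2023)]{AHS}
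Arigapudi, S., Y. Heller, and A. Schreiber (2023). Heterogeneous noise and stable miscoordination. arXiv:2305.10301. Accepted at \emph{American Economic Journal: Microeconomics}.

\bibitem[Arigapudi et~al.(2025)]{AHS25}
Arigapudi, S., Y. Heller, and A. Schreiber (2025). Uniqueness of inflection points in binomial exceedance function compositions. arXiv:2507.22211.

\bibitem[Bena\"im and Faure(2010)]{BF}
Bena\"im, M. and M. Faure (2010). Stochastic approximation, cooperative dynamics and supermodular games. arXiv:1001.4871.

\bibitem[Echenique and Edlin(2004)]{EE}
Echenique, F. and A. Edlin (2004). Mixed equilibria are unstable in games of strategic complements. \emph{Journal of Economic Theory} 118, 61--79.

\bibitem[Efron and Stein(1981)]{ES}
Efron, B. and C. Stein (1981). The jackknife estimate of variance. \emph{Annals of Statistics} 9, 586--596.

\bibitem[Esary and Proschan(1963)]{EP}
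Esary, J. D. and F. Proschan (1963). Coherent structures of non-identical components. \emph{Technometrics} 5, 191--209.

\bibitem[Friedgut et~al.(2002)]{FKN}
Friedgut, E., G. Kalai, and A. Naor (2002). Boolean functions whose Fourier transform is concentrated on the first two levels. \emph{Advances in Applied Mathematics} 29, 427--437.

\bibitem[Green(1983)]{Green}
Green, D. N. (1983). Fixed point properties of the binomial function. \emph{Journal of the Franklin Institute} 316, 51--62.

\bibitem[Hirsch(1985)]{Hirsch}
Hirsch, M. W. (1985). Systems of differential equations that are competitive or cooperative II: Convergence almost everywhere. \emph{SIAM Journal on Mathematical Analysis} 16, 423--439.

\bibitem[Hofbauer and Sandholm(2002)]{HS02}
Hofbauer, J. and W. H. Sandholm (2002). On the global convergence of stochastic fictitious play. \emph{Econometrica} 70, 2265--2294.

\bibitem[Hofbauer and Sigmund(1998)]{HSig}
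Hofbauer, J. and K. Sigmund (1998). \emph{Evolutionary Games and Population Dynamics}. Cambridge University Press.

\bibitem[Johnson et~al.(2018)]{JPS}
Johnson, T., M. Podder, and F. Skerman (2018). Random tree recursions: Which fixed points correspond to tangible sets of trees? arXiv:1808.03019.

\bibitem[Moore and Shannon(1956)]{MS}
Moore, E. F. and C. E. Shannon (1956). Reliable circuits using less reliable relays. \emph{Journal of the Franklin Institute} 262, 191--208.

\bibitem[Osborne and Rubinstein(2003)]{OR}
Osborne, M. J. and A. Rubinstein (2003). Sampling equilibrium, with an application to strategic voting. \emph{Games and Economic Behavior} 45, 434--441.

\bibitem[Oyama et~al.(2015)]{OST}
Oyama, D., W. H. Sandholm, and O. Tercieux (2015). Sampling best response dynamics and deterministic equilibrium selection. \emph{Theoretical Economics} 10, 243--281.

\bibitem[Sandholm(2001)]{S01}
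Sandholm, W. H. (2001). Almost global convergence to $p$-dominant equilibrium. \emph{International Journal of Game Theory} 30, 107--116.

\bibitem[Sontag and Wang(2005)]{SW}
Sontag, E. D. and Y. Wang (2005). A cooperative system which does not satisfy the limit set dichotomy. arXiv:math/0505271.

\bibitem[Van Huyck et~al.(1990)]{VBB}
Van Huyck, J. B., R. C. Battalio, and R. O. Beil (1990). Tacit coordination games, strategic uncertainty, and coordination failure. \emph{American Economic Review} 80, 234--248.

\end{thebibliography}
\end{document}
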